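\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\d{{\partial}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\title[1D QHD: a short proof]{A short proof of existence and stability for the 1-D QHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Marcati and Zheng proved three theorems on the one dimensional quantum hydrodynamics system with vacuum: global existence for finite energy data, global existence with a bounded generalized chemical potential, and strong compactness of solutions obeying such a bound, under one of three extra conditions. We give short proofs of all three. The wave function that lifts the data is given by a formula, both in $H^1$ and in $H^2$, with no classification of the vacuum boundary. Compactness follows from a single truncation, which shows that the region $\{\sqrt\rho\le\delta\}$ locally carries energy $O(\delta)$. This argument needs no wave function, no Morawetz estimate and none of the extra conditions. As a complement, we prove that every solution in the compactness class has a continuous energy density and conserves energy.
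\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

We study the quantum hydrodynamics (QHD) system on the real line,
\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\d_t\rho+\d_xJ=0\\
&\d_tJ+\d_x\left(\frac{J^2}{\rho}\right)+\d_xp(\rho)=\frac12\rho\,\d_x\left(\frac{\d_x^2\sqrt\rho}{\sqrt\rho}\right),
\end{aligned}\right.
\end{equation}
which models superfluids and Bose--Einstein condensates. Here $\rho\ge0$ is the density and $J$ is the momentum. For a fixed $\gamma\in(1,\infty)$, the internal energy is $f(\rho)=\rho^\gamma/\gamma$ and the pressure is $p(\rho)=\rho f'(\rho)-f(\rho)$.

Since $\rho$ may vanish, one works with $\sqrt\rho$ and with a function $\Lambda$ such that $J=\sqrt\rho\Lambda$. The mass and the energy are
\[
M(t)=\int_\R\rho\,dx,\qquad E(t)=\int_\R e\,dx,\qquad e=\frac12(\d_x\sqrt\rho)^2+\frac12\Lambda^2+f(\rho).
\]
Antonelli, Marcati and Zheng \cite{AMZ} introduced the generalized chemical potential (GCP) $\lambda$, defined through
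\begin{equation}\label{eq:lambda}
\sqrt\rho\,\lambda=-\frac14\d_x^2\rho+e+p(\rho).
\end{equation}
In terms of $\lambda$, the local balance of energy reads
\begin{equation}\label{eq:en}
\d_te+\d_x(\Lambda\lambda-\d_t\sqrt\rho\,\d_x\sqrt\rho)=0.
\end{equation}

The main results of \cite{AMZ} are its Theorems 1, 2 and 4. Our purpose is to give simpler proofs of them. We state them below, the last one in a stronger form. The notion of solution is recalled in Definition \ref{def:weak}.

\begin{thm}[Finite energy solutions]\label{thm:glob}
Assume that $\|\sqrt{\rho_0}\|_{H^1}+\|\Lambda_0\|_{L^2}\le M_1$ and that $\Lambda_0=0$ a.e.\ on $\{\rho_0=0\}$. Then \eqref{eq:QHD} has a global finite energy weak solution with these data, such that $E(t)=E(0)$ for all $t$ and
\begin{equation}\label{eq:B0}
\|\sqrt\rho\|_{L^\infty_tH^1_x}+\|\Lambda\|_{L^\infty_tL^2_x}\le C(M_1).
\end{equation}
\end{thm}

\begin{thm}[Regular solutions]\label{thm:glob2}
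Assume in addition that $\d_x^2\rho_0,\d_xJ_0\in L^1_{loc}(\R)$, that the initial energy density $e_0$ is continuous, and that
\begin{equation}\label{eq:C2}
\Big\|\d_x^2\sqrt{\rho_0}-\frac{\Lambda_0^2}{\sqrt{\rho_0}}\Big\|_{L^2(\{\rho_0>0\})}
+\Big\|\frac{\d_xJ_0}{\sqrt{\rho_0}}\Big\|_{L^2(\{\rho_0>0\})}\le M_2.
\end{equation}
Then the solution in Theorem \ref{thm:glob} can be chosen so that \eqref{eq:lambda} holds a.e.\ for a measurable function $\lambda$, the balance \eqref{eq:en} holds in the sense of distributions, and, on $(0,T)\times\R$ for every $T<\infty$,
\[
\|\d_t\sqrt\rho\|_{L^\infty_tL^2_x}+\|\lambda\|_{L^\infty_tL^2_x}+\|\rho\|_{L^\infty_tH^2_x}+\|J\|_{L^\infty_tH^1_x}+\|\sqrt e\|_{L^\infty_tH^1_x}\le C(T,M_1,M_2).
\]
\end{thm}

Let $T<\infty$. We call a weak solution on $[0,T)\times\R$ a \emph{GCP solution} with constants $M_1,M_2$ if \eqref{eq:lambda} holds in the sense of distributions for some $\lambda$, and
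\begin{equation}\label{eq:GCP}
\|\sqrt\rho\|_{L^\infty_tH^1_x}+\|\Lambda\|_{L^\infty_tL^2_x}\le M_1,\qquad
\|\d_t\sqrt\rho\|_{L^\infty_tL^2_x}+\|\lambda\|_{L^\infty_tL^2_x}\le M_2.
\end{equation}

\begin{thm}[Stability]\label{thm:stab}
Let $(\rho_n,J_n)$ be GCP solutions on $[0,T)\times\R$ with constants $M_1,M_2$ independent of $n$. Then, along a subsequence,
\[
\sqrt{\rho_n}\to\sqrt\rho\ \text{ in }C([0,T];H^1_{loc}(\R)),\qquad
\Lambda_n\to\Lambda\ \text{ in }C([0,T];L^2_{loc}(\R)).
\]
The limit $(\rho,\sqrt\rho\Lambda)$ is a finite energy weak solution, and it is a GCP solution with the same constants.
\end{thm}

In \cite{AMZ} the convergence is in $L^2$ with respect to time, and one of three further conditions is required: (1) $\rho_n(t,\cdot)>0$ for a.e.\ $t$; (2) $e_n(t,\cdot)$ is continuous for a.e.\ $t$; (3) the left hand side of \eqref{eq:en} is nonpositive for each $n$. Theorem \ref{thm:stab} contains all three cases.

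The definition of finite energy solution in \cite{AMZ} includes the inequality $E(t)\le E(0)$. The proof given there shows that the limit is a weak solution of bounded energy, but does not discuss this inequality, which is not an immediate consequence of local convergence. We obtain it from the following result, which is used for nothing else. It also shows that conditions (2) and (3) always hold.

\begin{thm}[Energy equality]\label{thm:energy}
For every GCP solution, $e$ is continuous on $[0,T]\times\R$, the balance \eqref{eq:en} holds in the sense of distributions, and $M(t)$ and $E(t)$ are constant on $[0,T]$.
\end{thm}

\begin{rem}
In \cite[Theorem 1]{AMZ} the right hand side of \eqref{eq:B0} is printed as $M_1$. It must be read as $C(M_1)$, as in \cite{AMZ2}. Indeed, take $\Lambda_0=0$ and $M_1=\|\sqrt{\rho_0}\|_{H^1}$. By lower semicontinuity as $t\to0$, the printed bound would force $\Lambda\equiv0$. Then $\rho=\rho_0$, the distribution $\frac14\rho_0''-(\sqrt{\rho_0}\,')^2-p(\rho_0)$ is constant, and testing with wide cut-offs gives $\rho_0=0$.
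\end{rem}

Let us compare the proofs with earlier work. The passage from the Schr\"odinger equation to \eqref{eq:QHD} by polar factorization is due to Antonelli and Marcati \cite{AM1,AM2}. The idea of lifting hydrodynamic data to a wave function is from \cite{AMZ}. We keep both, and change the following steps.
\begin{itemize}
\item The $H^1$ lifting is found in \cite{AMZ} as a weak limit of liftings of positive densities. We integrate the velocity on each component of $\{\rho>0\}$.
\item The $H^2$ lifting in \cite{AMZ} divides the vacuum boundary into three types of points, proves that $e$ vanishes at its accumulation points, and matches phases by induction. We prescribe $\psi'-c\psi$ instead of $\psi$, for a generic $c\in\C$. The phases then match by themselves.
\item Stability is proved in \cite{AMZ} by two separate arguments: an $H^2$ lifting at almost every time in cases (1) and (2), and an interaction Morawetz estimate in case (3). We replace both by Lemma \ref{lem:trunc}, which takes one integration by parts.
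\end{itemize}
Truncated test functions are a classical tool for elliptic equations with $L^1$ data \cite{BM}, and truncations of the density were used for viscous capillary fluids in \cite{AS}. Liftings in higher dimensions are studied in \cite{AMZ2,Bia}. The stability theorem of \cite{AMZ2} retains conditions of type (1) or (2), and the later works \cite{AMZ3,Z} use the GCP class with densities bounded away from zero. Energy conservation under Onsager-type assumptions is proved in \cite{DGST}. We have not found Theorem \ref{thm:energy}, or Theorem \ref{thm:stab} without extra conditions, in the literature.

Section \ref{sect:prel} collects the standard facts we need. Theorems \ref{thm:glob} and \ref{thm:glob2} are proved in Section \ref{sect:lift}, and Theorem \ref{thm:stab} in Section \ref{sect:stab}; these two sections are independent. Section \ref{sect:energy} contains the proof of Theorem \ref{thm:energy}. No result of \cite{AMZ} is used.

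\section{Notations and Preliminaries}\label{sect:prel}

Throughout the paper we write
\[
a=\sqrt\rho\ge0,\qquad w=\d_xa+i\Lambda,\qquad Q=aw=\tfrac12\d_x\rho+iJ,
\]
so that $e=\frac12|w|^2+f(\rho)$. A prime denotes the derivative of a function of one variable.

\begin{defn}\label{def:weak}
Let $a\in L^2_{loc}([0,T);H^1_{loc})$ and $\Lambda\in L^2_{loc}([0,T);L^2_{loc})$. The pair $(\rho,J)=(a^2,a\Lambda)$ is a \emph{weak solution} with data $(\rho_0,J_0)$ if, for all $\eta\in C_c^\infty([0,T)\times\R)$,
\begin{align*}
&\iint\rho\,\d_t\eta+J\d_x\eta\,dxdt+\int\rho_0\,\eta(0,x)\,dx=0,\\
&\iint J\d_t\eta+(|w|^2+p(\rho))\d_x\eta-\tfrac14\rho\,\d_x^3\eta\,dxdt+\int J_0\,\eta(0,x)\,dx=0.
\end{align*}
It is \emph{global} if $T=\infty$. It has \emph{finite energy} if $M(t)\le M(0)<\infty$ and $E(t)\le E(0)<\infty$ for a.e.\ $t$.
\end{defn}

Besides elementary calculus in Sobolev spaces, we use three standard results.
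\begin{itemize}
\item[(A)] The gradient of a $W^{1,1}_{loc}$ function vanishes a.e.\ on its zero set \cite[Theorem 6.19]{LL}.
\item[(B)] Let $\mathcal X\subset\mathcal B\subset\mathcal Y$ be continuously embedded Banach spaces, the first embedding being compact. A bounded subset of $L^\infty(0,T;\mathcal X)$ whose time derivatives are bounded in $L^\infty(0,T;\mathcal Y)$ is relatively compact in $C([0,T];\mathcal B)$ \cite[Corollary 4]{Sim}.
\item[(C)] For $\psi_0\in H^1(\R)$, the problem
\begin{equation}\label{eq:NLS}
i\d_t\psi=-\tfrac12\d_x^2\psi+f'(|\psi|^2)\psi,\qquad\psi(0)=\psi_0,
\end{equation}
has a unique solution $\psi\in C(\R;H^1(\R))$. It conserves $\int|\psi|^2dx$ and $\int\frac12|\d_x\psi|^2+f(|\psi|^2)\,dx$ \cite[Section 3.5]{Caz}.
\end{itemize}

The next lemma is the polar factorization of \cite{AM1,AM2}. We include its proof.

\begin{lem}\label{lem:polar}
Let $\psi$ be as in {\rm(C)}. Put $\phi=\psi/|\psi|$ where $\psi\ne0$, and $\phi=1$ elsewhere. Then $a=|\psi|$ and $\Lambda=\IM(\bar\phi\,\d_x\psi)$ satisfy $w=\bar\phi\,\d_x\psi$, and define a global weak solution with constant mass and energy.
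\end{lem}

\begin{proof}
The chain rule and (A) give $\d_xa=\RE(\bar\phi\,\d_x\psi)$. Hence $w=\bar\phi\,\d_x\psi$, $J=\IM(\bar\psi\,\d_x\psi)$, and $M$, $E$ are the conserved quantities in (C). For a solution of $i\d_t\psi=-\frac12\d_x^2\psi+F$ that is smooth in $x$, differentiation gives
\begin{align*}
\d_t\rho+\d_xJ&=2\IM(\bar\psi F),\\
\d_tJ+\d_x\left(|\d_x\psi|^2-\tfrac14\d_x^2\rho+\RE(\bar\psi F)\right)&=2\RE(F\,\d_x\bar\psi).
\end{align*}
Apply this to the mollifications in $x$ of $\psi$ and of $F=f'(\rho)\psi$. Every term is a quadratic expression in $\psi,\d_x\psi,F\in C(\R;L^2)$, or a derivative of one, so the identities pass to the limit. It remains to note that $\bar\psi F=\rho f'(\rho)$ and $2\RE(F\,\d_x\bar\psi)=\d_xf(\rho)$.
\end{proof}

\section{Wave Function Lifting and Global Existence}\label{sect:lift}

In the next three statements all functions depend on $x$ only.

\begin{lem}\label{lem:glue}
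Let $u:\R\to\C$ be continuous and let $\Omega=\{u\ne0\}$. If $u\in H^1(\Omega)$, then $u\in H^1(\R)$ and $u'=0$ a.e.\ outside $\Omega$.
\end{lem}

\begin{proof}
If $I$ is a component of $\Omega$, then $u$ vanishes at its finite endpoints. So $u\one_I\in H^1(\R)$, with derivative $u'\one_I$. The series $u=\sum_Iu\one_I$ is orthogonal and converges in $H^1(\R)$.
\end{proof}

Fix $0\le a\in H^1(\R)$ and $\Lambda\in L^2(\R)$, put $U=\{a>0\}$, and assume that $\Lambda=0$ a.e.\ outside $U$. By (A), also $w=0$ a.e.\ outside $U$. A \emph{phase} is a locally absolutely continuous function $\phi$ on $U$ such that
\[
|\phi|=1,\qquad\phi'=i(\Lambda/a)\phi.
\]
Phases exist: on each component of $U$, take $\phi=e^{iS}$ with $S$ a primitive of $\Lambda/a$.

\begin{prop}\label{prop:lift1}
Let $\phi$ be a phase, and let $\psi=a\phi$ on $U$ and $\psi=0$ elsewhere. Then $\psi\in H^1(\R)$, with $\psi'=\phi w$ on $U$ and $\psi'=0$ a.e.\ elsewhere. In particular, the polar factorization of $\psi$ returns $(a,\Lambda)$.
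\end{prop}

\begin{proof}
The function $\psi$ is continuous, because $|\psi|=a$. On $U$ we have $\psi'=\phi(a'+i\Lambda)\in L^2(U)$. Apply Lemma \ref{lem:glue}.
\end{proof}

To lift in $H^2$ we must choose the phase so that $\psi'$ is continuous. If $\psi'$ had no zeros in $U$, we could construct $\psi'$ from its modulus and the derivative of its argument, and then recover $\psi$. We reduce to this situation by passing to $\psi'-c\psi$.

\begin{prop}\label{prop:lift2}
Assume that $\rho'',J'\in L^1_{loc}(\R)$, that $|w|^2$ has a continuous representative, and that
\[
g:=a''-\frac{\Lambda^2}{a}+i\frac{J'}{a}\in L^2(U).
\]
Then there is a phase for which $\psi\in H^2(\R)$ and $\|\psi''\|_{L^2(\R)}\le\|g\|_{L^2(U)}$.
\end{prop}

\begin{proof}
By assumption $Q\in W^{1,1}_{loc}(\R)$. Hence $w=Q/a$ is locally absolutely continuous on $U$, and the definition of $g$ reads
\begin{equation}\label{eq:wprime}
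w'=g-i(\Lambda/a)w\quad\text{on }U.
\end{equation}
The range of $w/a:U\to\C$ is a countable union of rectifiable curves, so it has zero area. Pick $c\in\C$ outside this range. Then $z=w-ca$ has no zeros in $U$, and \eqref{eq:wprime} gives
\[
\frac{z'}{z}=q-i\frac\Lambda a\quad\text{on }U,\qquad q:=\frac{g-cw}{z}.
\]
Since $|z|^2=|w|^2-2\RE(\bar cQ)+|c|^2\rho$, the function $|z|$ has a continuous representative $b$ on $\R$. The open set $V=\{b>0\}$ contains $U$, and $V\setminus U$ is a null set. Therefore $q\in L^1_{loc}(V)$.

On each component of $V$ let $S$ be a primitive of $\IM q$. Put $u=be^{iS}$ on $V$ and $u=0$ elsewhere. Then $u$ is continuous on $\R$. On $U$, the function $\phi=u/z$ has modulus one and
\[
\phi'/\phi=i\IM q-i\IM(z'/z)=i\Lambda/a,
\]
so it is a phase. The corresponding $\psi$ satisfies $\psi'=u+c\psi$ a.e.\ on $\R$ by Proposition \ref{prop:lift1}. Thus $\psi\in C^1(\R)$.

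By \eqref{eq:wprime}, $\psi''=\phi g$ on $U$. The points of $\{\psi'\ne0\}$ outside $U$ are simple zeros of a $C^1$ function, hence isolated zeros, and $\psi'$ is continuous across them. So $\psi'\in H^1(\{\psi'\ne0\})$, with derivative $\phi g$. Now apply Lemma \ref{lem:glue} to $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:glob} and \ref{thm:glob2}]
Lift the data to $\psi_0\in H^1$ by Proposition \ref{prop:lift1}, solve \eqref{eq:NLS}, and apply Lemma \ref{lem:polar}. The conservation laws give $\|\psi(t)\|_{H^1}\le C(M_1)$. This proves Theorem \ref{thm:glob}.

Under the assumptions of Theorem \ref{thm:glob2}, Proposition \ref{prop:lift2} lets us take $\|\psi_0''\|_{L^2}\le M_2$. We propagate this bound by Kato's argument \cite{Kato}. The solution is bounded by $C(M_1)$, and the nonlinearity is Lipschitz on bounded subsets of $\C$. So Duhamel's formula and Gronwall's lemma give, with $C=C(M_1)$,
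\[
\|\psi(t+\tau)-\psi(t)\|_{L^2}\le e^{C|t|}\|\psi(\tau)-\psi_0\|_{L^2}\le e^{C|t|}(M_2+C)|\tau|.
\]
Together with \eqref{eq:NLS}, this bounds $\d_t\psi$ and $\d_x^2\psi$ in $L^\infty(-T,T;L^2)$ by $C(T,M_1,M_2)$.

With $\phi$ as in Lemma \ref{lem:polar}, put $\lambda=-\IM(\bar\phi\,\d_t\psi)$, so that $\bar\phi\,\d_t\psi=\d_ta-i\lambda$. This bounds $\d_ta$ and $\lambda$. Moreover, \eqref{eq:NLS} gives
\[
a\lambda=-\IM(\bar\psi\,\d_t\psi)=-\tfrac14\d_x^2\rho+\tfrac12|\d_x\psi|^2+\rho f'(\rho),
\]
which is \eqref{eq:lambda}. The bounds on $\rho=|\psi|^2$ and $J=\IM(\bar\psi\,\d_x\psi)$ hold because $H^1(\R)$ is an algebra. The bound on $\sqrt e$ holds because $\sqrt e$ is the Euclidean norm of the vector $(2^{-1/2}\d_x\psi,\gamma^{-1/2}|\psi|^\gamma)$, which is bounded in $H^1$. Finally, by mollification,
\[
\tfrac12\d_t|\d_x\psi|^2=\d_x\RE(\d_x\bar\psi\,\d_t\psi)-\RE(\d_x^2\bar\psi\,\d_t\psi).
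\]
Here $\RE(\d_x\bar\psi\,\d_t\psi)=\d_xa\,\d_ta-\Lambda\lambda$, and $\RE(\d_x^2\bar\psi\,\d_t\psi)=\d_tf(\rho)$ by \eqref{eq:NLS}. This is \eqref{eq:en}.
\end{proof}

\section{Stability}\label{sect:stab}

Given a GCP solution, put
\[
g=2f'(\rho)a-2\lambda-2i\,\d_ta.
\]
By \eqref{eq:GCP}, $a$ is bounded and $\|g\|_{L^\infty_tL^2_x}\le C(M_1,M_2)$. The identity \eqref{eq:lambda} and the continuity equation are the real and imaginary parts of
\begin{equation}\label{eq:Qx}
\d_xQ=|w|^2+ag.
\end{equation}
Using \eqref{eq:lambda} to eliminate $\d_x^2\rho$ from the momentum equation, we also find
\begin{equation}\label{eq:Qt}
\d_tQ=\d_x\left(a\,\d_ta-i\left(\tfrac12|w|^2-f(\rho)+a\lambda\right)\right).
\end{equation}
These two equations make $Q$ compact, so the only difficulty is to divide $Q$ by $a$. The next lemma shows that the region where $a$ is small can be neglected.

\begin{lem}\label{lem:trunc}
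Let $0\le a\in H^1(\R)$ and $w,g\in L^2(\R)$ satisfy $\RE w=a'$ and $(aw)'=|w|^2+ag$. Then, for all $\delta>0$ and $0\le\chi\in C_c^\infty(\R)$,
\[
\int_{\{a\le\delta\}}\chi|w|^2\,dx\le\delta\left(\|\chi\|_{L^2}\|g\|_{L^2}+\|\chi'\|_{L^2}\|w\|_{L^2}\right).
\]
In particular, $w=0$ a.e.\ on $\{a=0\}$.
\end{lem}

\begin{proof}
Let $\theta=\delta/\max\{a,\delta\}$, so that $\theta a\le\delta$ and $a\theta'=-\theta a'\one_{\{a>\delta\}}$. The function $aa'$ belongs to $W^{1,1}(\R)$, with derivative $|w|^2+a\RE g$. Since $|a'|\le|w|$,
\[
(\theta aa')'=\theta\left(|w|^2-(a')^2\one_{\{a>\delta\}}\right)+\theta a\RE g\ \ge\ |w|^2\one_{\{a\le\delta\}}-\delta|g|.
\]
Multiply by $\chi$, integrate by parts, and use $|\theta aa'|\le\delta|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $I$ be a bounded open interval. By \eqref{eq:GCP}, we can apply (B) to $a_n$ with the spaces $H^1(I)\subset C(\bar I)\subset L^2(I)$. By \eqref{eq:Qx} and \eqref{eq:Qt}, we can apply it to $Q_n$ with $W^{1,1}(I)\subset L^2(I)\subset H^{-2}(I)$. After a diagonal extraction, for every $I$, the sequence $a_n$ converges uniformly on $[0,T]\times\bar I$ to some $a$, and $Q_n$ converges in $C([0,T];L^2(I))$.

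It follows that, for each fixed $\delta>0$, the sequence
\[
w_n^\delta=\frac{Q_n}{\max\{a_n,\delta\}}
\]
converges in $C([0,T];L^2(I))$. On the other hand, $|w_n-w_n^\delta|\le|w_n|\one_{\{a_n\le\delta\}}$. Lemma \ref{lem:trunc}, applied at almost every time, therefore gives
\begin{equation}\label{eq:approx}
\sup_n\|w_n-w_n^\delta\|_{L^\infty(0,T;L^2(I))}\le C(I,M_1,M_2)\sqrt\delta.
\end{equation}
Hence each $w_n$ has a representative in $C([0,T];L^2(I))$, and these form a Cauchy sequence. Call the limit $w$. Then $\RE w=\d_xa$, and with $\Lambda=\IM w$ we have the asserted convergence.

By continuity in time, the data of $(\rho_n,J_n)$ are its values at $t=0$. So every term in Definition \ref{def:weak} passes to the limit. Along a further subsequence, $\lambda_n$ and $\d_ta_n$ converge weakly* in $L^\infty_tL^2_x$, and \eqref{eq:lambda} and \eqref{eq:GCP} pass to the limit too. Thus the limit is a GCP solution, with mass and energy at most $C(M_1)$. That they are constant in time is part of Theorem \ref{thm:energy}.
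\end{proof}

\begin{rem}\label{rem:cont}
For a constant sequence, the first two paragraphs of this proof show that every GCP solution has $a\in C([0,T]\times\R)$ and $w\in C([0,T];L^2_{loc})$. By \eqref{eq:approx}, for every $t$ we have $w(t)=0$ a.e.\ on $\{a(t)=0\}$. In particular $E(0)$ is determined by the data $(\rho_0,J_0)$.
\end{rem}

\section{Energy Balance across the Vacuum}\label{sect:energy}

This section supplies the inequality $E(t)\le E(0)$ for the limit in Theorem \ref{thm:stab}. Where $\rho>0$ there is a local wave function $\psi$, and \eqref{eq:en} is a routine identity. To cross the vacuum we first derive a balance law for $|\d_x\psi|$, the speed of the plane curve $x\mapsto\psi(t,x)$. The cut-off we use is suggested by Crofton's formula: one measures the length of this curve by its intersections with those lines that avoid a small disc about the origin. We then renormalize, in the manner of \cite{DL}, to pass from $|\d_x\psi|$ to its square.

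\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $D=(0,T)\times\R$. The set $\mathcal U=\{a>0\}\cap D$ is open by Remark \ref{rem:cont}. Put
\[
y=\d_ta-i\lambda,\qquad h=\Lambda\,\d_ta+\lambda\,\d_xa.
\]
Then $g=2f'(\rho)a-2iy$, and so
\begin{equation}\label{eq:alg}
\RE(\bar wg)=\d_xf(\rho)-2h,\qquad\RE(\bar gy)=\d_tf(\rho).
\end{equation}
Fix a smooth even function $0\le\sigma\le1$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $\delta>0$ let $\beta(s)=\int_0^s\sigma(r/\delta)\,dr$.

\smallskip
\emph{Step 1: continuity of $e$.} For a.e.\ $t$, equation \eqref{eq:Qx} implies
\begin{equation}\label{eq:wx}
\d_xw=g-i(\Lambda/a)w\quad\text{on }\{a(t,\cdot)>0\}.
\end{equation}
Hence the first of the two identities
\begin{equation}\label{eq:two}
\d_x|w|^2=2\RE(\bar wg),\qquad\d_t(a\Lambda)+\d_x(a\lambda)=2h
\end{equation}
holds in $\mathcal U$. By \eqref{eq:Qt} and \eqref{eq:alg}, the two are equivalent on any open set. If $\theta$ is smooth and vanishes near $0$, then $\theta(a)$ is continuous, lies in $H^1(D)$ and is supported in $\mathcal U$. We may therefore multiply the second identity by it:
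\begin{equation}\label{eq:ren}
\d_t(\theta(a)a\Lambda)+\d_x(\theta(a)a\lambda)=(2\theta(a)+a\theta'(a))h\quad\text{in }D.
\end{equation}
Take $\theta=\beta'$ and let $\delta\to0$. Then $a\theta'(a)\to0$ boundedly, and $h=0$ a.e.\ outside $\mathcal U$ by (A). So \eqref{eq:two} holds in all of $D$. Consequently $|w|^2\in L^\infty_tW^{1,1}_x$, so $w$ is bounded, and then $|w|^2\in L^\infty_tH^1_x$. Since also $|w|^2\in C_tL^1_{loc}$, the functions $\ell:=|w|$ and $e$ are continuous on $[0,T]\times\R$.

\smallskip
\emph{Step 2: local wave functions.} Let $R$ be a rectangle compactly contained in $\mathcal U$. Choosing $\theta(a)=a^{-2}$ on $R$ in \eqref{eq:ren} gives $\d_t(\Lambda/a)+\d_x(\lambda/a)=0$. Thus there is $S\in H^1(R)$ with $\d_xS=\Lambda/a$ and $\d_tS=-\lambda/a$. By \eqref{eq:wx}, the function $\psi=ae^{iS}$ satisfies
\[
\d_x\psi=e^{iS}w,\qquad\d_t\psi=e^{iS}y,\qquad\d_x^2\psi=e^{iS}g\quad\text{in }R.
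\]
All of these belong to $L^\infty_tL^2_x$, so $\psi$ and $\d_x\psi$ are continuous by (B).

\smallskip
\emph{Step 3: the balance law for $\ell$.} On the open set $\Omega=\{\ell>0\}\cap D$, define real functions $X,Y,B,N,\kappa$ by
\begin{equation}\label{eq:frame}
X+iY=a\bar w/\ell,\qquad B+iN=y\bar w/\ell,\qquad\d_x\ell+i\ell\kappa=g\bar w/\ell.
\end{equation}
The last formula is consistent with \eqref{eq:two}. We claim that
\begin{equation}\label{eq:ell}
\d_t\ell=\d_xB-N\kappa\quad\text{in }\Omega.
\end{equation}
Consider the smooth function
\[
G(X,Y)=\frac12\int_{-\pi/2}^{\pi/2}\beta(X\cos\vartheta+Y\sin\vartheta)\,d\vartheta,
\]
with partial derivatives $G_X,G_Y$. It vanishes for $X^2+Y^2<\delta^2$. Since $\beta$ is odd, it satisfies $YG_X-XG_Y=\beta(Y)$.

In $R\cap\Omega$, write $\d_x\psi=\ell e^{i\alpha}$ locally. The three quantities in \eqref{eq:frame} are then $e^{-i\alpha}\psi$, $e^{-i\alpha}\d_t\psi$ and $e^{-i\alpha}\d_x^2\psi$. Suppose for a moment that $\psi$ is smooth. Then $\kappa=\d_x\alpha$ and
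\[
\d_xX=\ell+\kappa Y,\quad\d_xY=-\kappa X,\quad\d_tX=B+Y\d_t\alpha,\quad\d_tY=N-X\d_t\alpha.
\]
It follows that
\[
\d_x[G(X,Y)]=\ell G_X+\beta(Y)\d_x\alpha,\qquad\d_t[G(X,Y)]=BG_X+NG_Y+\beta(Y)\d_t\alpha.
\]
Equating the mixed derivatives and using $\d_tY\d_x\alpha-\d_xY\d_t\alpha=N\kappa$, we get
\begin{equation}\label{eq:G}
\d_t(\ell G_X)=\d_x(BG_X+NG_Y)-\beta'(Y)N\kappa.
\end{equation}
For the actual $\psi$, apply this to its mollifications. As $\psi,\d_x\psi$ converge locally uniformly and $\d_t\psi,\d_x^2\psi$ converge in $L^2_{loc}$, \eqref{eq:G} holds in $\Omega\cap\mathcal U$. All its terms vanish in $\Omega\cap\{a<\delta\}$, because $X^2+Y^2=a^2$. So it holds in $\Omega$.

Now let $\delta\to0$. The set $\Omega\setminus\mathcal U$ is null by Lemma \ref{lem:trunc}. On $\Omega\cap\mathcal U$ we have $G_X\to1$, $G_Y\to0$ and $\beta'(Y)\to\one_{\{Y\ne0\}}$ boundedly. At almost every point of this set where $Y=0$, (A) gives $\kappa X=-\d_xY=0$ with $X\ne0$, so that $\kappa=0$. This proves \eqref{eq:ell}.

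\smallskip
\emph{Step 4: conclusion.} In $\Omega$ the function $\ell$ is continuous, $\d_x\ell,B\in L^2$ and $N\kappa\in L^1_{loc}$. Let $H(s)=\int_0^s\beta$. Mollifying \eqref{eq:ell} and applying the chain rule, we obtain
\[
\d_tH(\ell)=\d_x(\beta(\ell)B)-\beta'(\ell)B\,\d_x\ell-\beta(\ell)N\kappa.
\]
This holds in all of $D$, since each term vanishes where $\ell<\delta$. The last two terms are bounded by $|g||y|$, and $B\,\d_x\ell+\ell N\kappa=\RE(\bar gy)$ on $\Omega$. Letting $\delta\to0$ gives
\[
\tfrac12\d_t\ell^2=\d_x\RE(\bar wy)-\one_\Omega\RE(\bar gy).
\]
The factor $\one_\Omega$ can be dropped. Indeed, $g=0$ a.e.\ in $\mathcal U\setminus\Omega$ by \eqref{eq:wx} and (A), while $\RE(\bar gy)=2f'(\rho)a\,\d_ta=0$ outside $\mathcal U$. By \eqref{eq:alg} we conclude that $\d_te=\d_x\RE(\bar wy)$, which is \eqref{eq:en}.

Finally, $\rho$ and $e$ are continuous, and they and their fluxes belong to $L^\infty_tL^1_x$. Testing their conservation laws with cut-offs that increase to $1$ shows that $M$ and $E$ are constant on $[0,T]$.
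\end{proof}

\end{document}
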